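\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Maximal Order of Stable Alternating Direction Implicit Methods for Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the highest order in time of an alternating direction implicit (ADI) method that is stable for the heat equation on arbitrarily fine meshes. If a step contains $m_i\ge1$ one dimensional implicit solves in direction $i$, this order is $3\min_{i\ne j}(m_i+m_j-1)$, with no restriction on the number of stored values or explicit operations. In particular, the BDF-ADI schemes of Bruno and Cubillos of orders $4$, $5$ and $6$ are not quasi-unconditionally stable. We construct schemes attaining the bound in every dimension. They converge with the same order for periodic convection-diffusion equations with smooth variable coefficients and mixed derivatives, under a stepsize restriction independent of the mesh.
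\end{abstract}

\section{Introduction}
The main cost of an implicit method for a multidimensional diffusion equation lies in its linear systems. ADI methods, which go back to Peaceman and Rachford \cite{PR} and Douglas and Gunn \cite{DG}, replace these systems by one dimensional ones. The number of one dimensional solves per step is thus a natural measure of cost, and it is a basic question how much accuracy a given number of solves can deliver. Without splitting the answers are classical. An A-stable method with $m$ implicit stages has order at most $2m$ \cite{Dahlquist,WHN}, and a stable one-step method with $m$ real poles has order at most $m+1$ \cite{NW}. For the heat equation, however, only real eigenvalues matter, and there is no barrier at all: stable linear multistep methods, with one solve per step, exist in every order \cite{Cryer,GS}.

Much less is known for ADI methods. Warming and Beam \cite{WB} factorize A-stable multistep formulae and obtain second order schemes. Van der Houwen and de Vries \cite{HV} construct a fourth order scheme and derive its stability conditions, and Karaa \cite{Karaa} analyzes a scheme based on the third order backward differentiation formula (BDF) for pure diffusion. Methods of order up to four with several solves in each direction are given in \cite{GP,SRS}. Bruno and Cubillos \cite{BC1} introduce BDF-ADI schemes of orders $2$ to $6$ with a single solve in each direction; see also \cite{HH}. They report that these schemes are \emph{quasi-unconditionally stable}, that is, stable on arbitrarily fine meshes once the time step is below a fixed threshold. In \cite{BC2} they prove stability on linear model problems for the second order ADI scheme and for the unsplit formulae. For the ADI schemes of higher order their evidence is numerical. They also ask how close to unconditional stability a solver of order greater than two can come. To our knowledge, it has remained open whether stability for the heat equation limits the order of an ADI method with a given number of solves.

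We show that it does, and find the exact limit. Suppose that there are $d\ge2$ directions and $m_i\ge1$ solves in direction $i$, and put
\begin{equation}\label{eq:N}
  N=\min_{i\ne j}\,(m_i+m_j-1).
\end{equation}
Then the maximal order of a stable method is $3N$ (Theorems \ref{thm:barrier} and \ref{thm:sharp}). One solve in each direction therefore gives order three and no more, which disproves the quasi-unconditional stability of the BDF-ADI schemes of orders $4$, $5$ and $6$. Two solves in each direction give order nine. The optimal schemes retain their order for periodic equations with variable coefficients, mixed derivatives and convection (Theorems \ref{thm:stab} and \ref{thm:conv}).

The upper bound comes from the splitting of a multiple characteristic root at infinite stiffness. The use of Puiseux series for this purpose is standard in stability theory; compare \cite{BO}. The construction rests on the coefficient criterion of Lipatov and Sokolov \cite{LS}. It also uses two known devices: placing parasitic roots near $1$ to gain stability \cite{Cryer,GS,RSSZ}, and stabilizing a variable coefficient operator by constant coefficient directional factors \cite{DD}.

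In Sec.~2 we define the class of methods and prove the barrier. In Sec.~3 we construct schemes attaining it, and in Sec.~4 we analyze them for variable coefficients. Sec.~5 contains the application to the BDF-ADI schemes and further examples, and Sec.~6 concludes.

\section{An Order Barrier for ADI Methods}
Consider the system $u'+(A_1+\dots+A_d)u=0$, $d\ge2$, and a constant time step $\tau$.

\begin{definition}
An \emph{ADI method of type $(m_1,\dots,m_d)$} updates a fixed number of stored vectors by a fixed finite sequence of the following operations: linear combinations with constant coefficients, multiplications by $\tau A_i$, and solves with $I+\gamma\tau A_i$. At most $m_i$ solves involve $A_i$, and the constant $\gamma>0$ may change from one solve to the next.
\end{definition}

This includes multistep, multistage, extrapolation and defect correction methods. Replacing $\tau A_i$ by a number $x_i\ge0$, we obtain the amplification matrix $R(x)$. Let $D_i(x_i)$ be the product of the factors $1+\gamma x_i$ over the solves in direction $i$, and write $|x|=x_1+\dots+x_d$.

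\begin{proposition}
The function
\begin{equation}\label{eq:char}
  P(\zeta,x)=D_1(x_1)\cdots D_d(x_d)\det\big(\zeta I-R(x)\big)
\end{equation}
is a polynomial in $(\zeta,x)$.
\end{proposition}
\begin{proof}
Let $v$ collect the stored values and $v^*$ the results of the solves. A step has the form $T_1v^*=T_2v$, $v^{\mathrm{new}}=T_3v^*+T_4v$. The four matrices are polynomial in $x$, and $T_1$ is lower triangular with the factors $1+\gamma x_i$ on its diagonal. By the Schur complement formula,
\[
  P=\det\begin{pmatrix}T_1&-T_2\\-T_3&\zeta I-T_4\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{definition}\label{def:stable}
The method is \emph{stable} if all zeros of $P(\cdot,x)$ lie in $|\zeta|\le1$ for every $x\in[0,\infty)^d$. It has \emph{order} $p\ge1$ if $P(\cdot,x)$ has a zero $\zeta(x)=e^{-|x|}+O(|x|^{p+1})$ as $x\to0$ in $[0,\infty)^d$.
\end{definition}

\begin{remark}\label{rem:necessary}
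Stability in this sense is necessary for quasi-unconditional stability. If it fails, there are $\varrho>1$ and a bounded open subset of $(0,\infty)^d$ on which some zero has modulus at least $\varrho$. For the Fourier discretization of the periodic heat equation we have $x_i=\tau\xi_i^2$ with $\xi\in\mathbb Z^d$. For every small $\tau$, some frequency of size $O(\tau^{-1/2})$ gives a point of this open set. On every mesh that contains this frequency, a solution grows like $\varrho^{t/\tau}$. This excludes a uniform estimate on a fixed time interval, even one that loses finitely many derivatives.
\end{remark}

\begin{lemma}\label{lem:puiseux}
Let $\Phi(h,\sigma)$ be a polynomial such that $\Phi(h,0)$ and $\Phi(0,\sigma)$ vanish at the origin to the finite orders $r$ and $k$, respectively. If $\Phi(h,\sigma)\ne0$ whenever $\Real h>0$ and $\sigma>0$, then $r\le2k$.
\end{lemma}
\begin{proof}
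We may assume $r\ge1$. By the theorems of Weierstrass and Puiseux, near the origin $\Phi$ is the product of a nonvanishing function and $\prod_{l=1}^r(h-h_l(\sigma))$, where
\[
  h_l(\sigma)=\eta_l\,\sigma^{\theta_l}(1+o(1)),\qquad \eta_l\ne0,
\]
and $\theta_l>0$ is rational. Setting $h=0$ gives $\sum_l\theta_l=k$. Let $n$ be the denominator of $\theta_l$ in lowest terms. Continuation around $\sigma=0$ produces branches in which $\eta_l$ is multiplied by any $n$th root of unity. If $n\ge3$, one of them has positive real part for small $\sigma>0$, contrary to the assumption. Hence $\theta_l\ge1/2$ for every $l$.
\end{proof}

\begin{theorem}\label{thm:barrier}
If an ADI method of type $(m_1,\dots,m_d)$ is stable and has order $p$, then
\[
  p\le3(m_i+m_j-1)\qquad\text{for all }i\ne j.
\]
\end{theorem}
\begin{proof}
Take $(i,j)=(1,2)$ and set the other variables equal to zero. Put $n_1=\deg D_1$, $n_2=\deg D_2$ and $n=n_1+n_2\le m_1+m_2$. Divide $P$ by the highest power of $\zeta-1$ that divides it. This preserves the leading coefficient $D_1D_2$ and the stability. It also preserves the order, since $\zeta(x)\ne1$ for small $x\ne0$. Now $P(1,x)$ is a nonzero polynomial, and $P(1,0)=0$.

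By Vieta's formulae, every coefficient of $P(\cdot,x)$ is $O\big((1+x_1)^{n_1}(1+x_2)^{n_2}\big)$ on the quadrant. Therefore
\[
  P(\zeta,x)=\sum_{k\le n_1,\ l\le n_2}P_{kl}(\zeta)\,x_1^kx_2^l,\qquad P_{n_1n_2}\not\equiv0.
\]
Let $r\ge0$ be the multiplicity of $\zeta=1$ as a zero of $P_{n_1n_2}$.

The order condition gives $P(e^{-x_1-x_2},x)=O(|x|^{p+1})$ on the quadrant, so the Taylor series of this function has no terms of degree at most $p$. The same holds after the linear substitution $x_2=-h-x_1$. The coefficient of $x_1^n$ in $P(e^h,x_1,-h-x_1)$ is $(-1)^{n_2}P_{n_1n_2}(e^h)$, and thus
\begin{equation}\label{eq:rlow}
  r\ge p+1-n.
\end{equation}

Next choose $x^0\in(0,\infty)^2$ with $P(1,x^0)\ne0$, and consider the polynomial
\[
  \Phi(h,\sigma)=\sigma^nP(1+h,x^0/\sigma).
\]
By stability it has no zeros with $\Real h>0$ and $\sigma>0$. The polynomial $\Phi(h,0)$ is a nonzero multiple of $P_{n_1n_2}(1+h)$. The polynomial $\Phi(0,\sigma)$ is nonzero, and its degree is at most $n-1$ because $P(1,0)=0$. Lemma \ref{lem:puiseux} yields $r\le2(n-1)$. Together with \eqref{eq:rlow}, this gives $p\le3(n-1)$.
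\end{proof}

\begin{remark}\label{rem:loss}
If $p=3N$, then \eqref{eq:rlow} gives $r\ge2N$ for a pair of directions attaining the minimum in \eqref{eq:N}. The limit of a multistep recurrence as $x_1,x_2\to\infty$ then has a multiple root at $1$. Its solutions therefore cannot be bounded by the starting values uniformly in $x$. For this reason the starting values in Theorem \ref{thm:stab} are measured in a stronger norm than the solution.
\end{remark}

\section{Diffusion Equation with Constant Coefficients}
We consider $u'+Au=f$, where $A$ is comparable to $A_1+\dots+A_d$ but need not equal this sum. Thus $\tau A_i$ and $\tau A$ are replaced by numbers $x_i$ and $w$ with
\begin{equation}\label{eq:range}
  x_i\ge0,\qquad \kappa^{-1}|x|\le w\le\kappa|x|,
\end{equation}
where $\kappa\ge1$ is given. This covers the Fourier modes of an elliptic diffusion operator with mixed derivatives. The setting of Sec.~2 is the case $w=|x|$.

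\subsection{ADI Scheme}
Fix $m_1,\dots,m_d\ge1$, let $N$ be given by \eqref{eq:N}, and set $M=m_1+\dots+m_d$ and $L=3M$. The scheme has $L$ steps and two parameters $K,\Lambda\ge1$, to be chosen below. We use the scaled variables
\[
  X_i=\tfrac K2x_i,\qquad W=\tfrac K2w,\qquad U=X_1+\dots+X_d,
\]
and define polynomials $e_j$, $E_j$, $F_j$ in $X$ by
\begin{gather*}
  \sum_je_jt^j=\prod_i(1+tX_i)^{m_i},\qquad
  \sum_jE_jt^j=\prod_i\big(1+t(1+X_i)\big)^{m_i},\\
  \sum_jF_jt^j=\prod_i\big(1+t(1+X_i)\big)^{m_i-1}.
\end{gather*}
In particular $E_M=\prod_i(1+X_i)^{m_i}$. Let $\nu(k)=\min(\lfloor k/2\rfloor+1,M)$, and introduce the weights
\[
  c_{-1}=0,\qquad c_0=1,\qquad c_k=\Lambda^{L-k}c_{k-1}\quad(1\le k\le L).
\]
For $0\le k<L$ we put
\begin{equation}\label{eq:coef}
  q_k=c_kF_{\min(\nu(k),N)-1},\qquad
  r_k=c_k\sum_{j=N+1}^{\nu(k)}e_j,\qquad
  b_k=r_k+\sum_{0\le2l<k}\frac{q_{k-1-2l}}{(2l+1)K^{2l}},
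\end{equation}
where empty sums are zero. The last coefficients are
\begin{equation}\label{eq:top}
  q_L=-\sum_{k<L}K^{k-L}q_k,\qquad b_L=c_LE_M-\sum_{k<L}K^{k-L}b_k.
\end{equation}
Finally, let $a_k=q_kW+b_k$ and
\[
  Q(\zeta)=\sum_{k=0}^Lq_kK^k(\zeta-1)^k(\zeta+1)^{L-k},\qquad
  B(\zeta)=\sum_{k=0}^Lb_kK^k(\zeta-1)^k(\zeta+1)^{L-k},
\]
so that
\begin{equation}\label{eq:P}
  P(\zeta):=Q(\zeta)W+B(\zeta)=(\zeta+1)^L\sum_{k=0}^La_kS^k,\qquad S=K\frac{\zeta-1}{\zeta+1}.
\end{equation}
With the time shift $\mathcal Tu^n=u^{n+1}$ and $f^n=f(n\tau)$, the scheme is
\begin{equation}\label{eq:scheme}
  P(\mathcal T)u^n=\tfrac{K\tau}2\,Q(\mathcal T)f^n,\qquad X_i=\tfrac{K\tau}2A_i,\quad W=\tfrac{K\tau}2A.
\end{equation}
By \eqref{eq:top}, the coefficient of the new value $u^{n+L}$ is
\[
  \sum_{k=0}^LK^ka_k=c_LK^L\prod_i\Big(I+\tfrac{K\tau}2A_i\Big)^{m_i}.
\]
Hence a step needs $m_i$ solves in direction $i$, all with the same matrix, and $A$ is used only explicitly. For $w=|x|$, the polynomial \eqref{eq:P} is a constant multiple of \eqref{eq:char}.

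\begin{proposition}\label{prop:order}
The Taylor series of $B(e^h)-\frac K2hQ(e^h)$ in $(h,X)$ has no terms of total degree at most $3N$.
\end{proposition}
\begin{proof}
For $\zeta=e^h$ we have $S=K\tanh(h/2)$, and so $\frac K2h=\sum_{l\ge0}S^{2l+1}/((2l+1)K^{2l})$. The definition of $b_k$ gives
\[
  \sum_{k=0}^Lb_kS^k-\tfrac K2h\sum_{k=0}^Lq_kS^k=\sum_{k<L}r_kS^k+O(S^L).
\]
Here $L>3N$, $r_k=0$ for $k<2N$, and every monomial of $r_k$ has degree at least $N+1$.
\end{proof}

\subsection{Stability and Order}
The following criterion reduces stability to estimates of the size of the $a_k$. The cited papers prove it with a constant smaller than $3$.

\begin{lemma}[\cite{KV,LS}]\label{lem:LS}
If $a_0,\dots,a_n>0$ and $a_ka_{k+1}\ge3a_{k-1}a_{k+2}$ for $1\le k\le n-2$, then all zeros of $\sum_{k=0}^na_kS^k$ have negative real part.
\end{lemma}

In this subsection the constants implied by $\lesssim$ and $\asymp$ depend only on $m_1,\dots,m_d$ and $\kappa$. They do not depend on $K$ or $\Lambda$. Let $z_1\ge\dots\ge z_M\ge1$ list the numbers $1+X_i$, each repeated $m_i$ times, and put $z_j=1$ for $j>M$.

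\begin{lemma}\label{lem:sym}
For $X\in[0,\infty)^d$ and $1\le j\le M$ we have $E_j\asymp z_1\cdots z_j$. Moreover,
\[
  E_j\asymp(1+U)F_{j-1}\quad(j\le N),\qquad\qquad E_j\asymp E_N+\sum_{l=N+1}^je_l\quad(j\ge N).
\]
\end{lemma}
\begin{proof}
An elementary symmetric function of positive numbers is comparable to its largest term, which gives the first assertion. For the second, number the directions so that $X_1\ge X_2\ge\cdots$. Since $j\le m_1+m_2-1$, the product $z_1\cdots z_j$ consists of $\min(j,m_1)$ factors $1+X_1$ and at most $m_2-1$ factors $1+X_2$. Removing one factor $1+X_1\asymp1+U$ leaves the largest term of $F_{j-1}$. The third assertion follows from $E_j=\sum_{l=0}^j\binom{M-l}{j-l}e_l$.
\end{proof}

For $0\le k\le L$ we define
\[
  \alpha_k=c_kU+c_{k-1},\qquad G_k=E_{\nu(k)}/E_1\asymp z_2\cdots z_{\nu(k)},\qquad \hat a_k=\alpha_kG_k.
\]

\begin{lemma}\label{lem:size}
There are $K,C_0,C_1\ge1$, independent of $\Lambda\ge1$, such that under \eqref{eq:range}
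\begin{align}
  C_0^{-1}\hat a_k\le a_k&\le C_0\hat a_k, &&0\le k\le L,\label{eq:size}\\
  \hat a_{k-1}\hat a_{k+2}&\le C_1\Lambda^{-1}\hat a_k\hat a_{k+1}, &&1\le k\le L-2.\label{eq:ratio}
\end{align}
\end{lemma}
\begin{proof}
First let $k<L$ and let $K\ge1$ be arbitrary. By Lemma \ref{lem:sym},
\begin{equation}\label{eq:qsize}
  q_k\asymp c_k\,z_2\cdots z_{\min(\nu(k),N)}\lesssim c_kG_k.
\end{equation}
The $c_k$ are nondecreasing, so $q_l\lesssim q_k$ for $l\le k$. With $q_{-1}=0$, it follows from \eqref{eq:coef} that
\[
  a_k\asymp Uq_k+q_{k-1}+r_k.
\]
If $U\le1$, then $G_k\asymp1$, $q_k\asymp c_k$ and $0\le r_k\lesssim c_kU$, so $a_k\asymp\alpha_k\asymp\hat a_k$. If $U\ge1$, then $q_{k-1}\lesssim Uq_k$, and Lemma \ref{lem:sym} gives $a_k\asymp Uq_k+r_k\asymp c_kE_{\nu(k)}\asymp\hat a_k$.

In particular $0\le a_k\lesssim c_LE_M$ for $k<L$. Since $a_L=c_LE_M-\sum_{k<L}K^{k-L}a_k$, we can fix $K$ so large that $\frac12c_LE_M\le a_L\le c_LE_M$. Also $c_L=c_{L-1}$, so $\hat a_L=c_L(1+U)E_M/E_1\asymp c_LE_M$. This proves \eqref{eq:size}.

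For \eqref{eq:ratio}, note that $G_{k+2}/G_k\asymp z_{\lfloor k/2\rfloor+2}$, and the right side is nonincreasing in $k$. Hence $G_{k-1}G_{k+2}\le C_1G_kG_{k+1}$. Further, $\alpha_k=c_k(U+\theta_k)$ with $\theta_0=0$ and $\theta_k=\Lambda^{k-L}$ for $k\ge1$. Therefore
\[
  \frac{\alpha_{k-1}\alpha_{k+2}}{\alpha_k\alpha_{k+1}}
  =\Lambda^{-2}\cdot\frac{U+\theta_{k-1}}{U+\theta_k}\cdot\frac{U+\theta_{k+2}}{U+\theta_{k+1}}\le\Lambda^{-1}.\qedhere
\]
\end{proof}

From now on $K$ is as in Lemma \ref{lem:size}, and $\Lambda=100\,C_0^4C_1$.

\begin{theorem}\label{thm:sharp}
Assume \eqref{eq:range}. If $x\ne0$, all zeros of \eqref{eq:P} lie in $|\zeta|<1$. If $x=0$, then $\zeta=1$ is a simple zero and the others lie in $|\zeta|<1$. As $x\to0$, one zero equals $e^{-w}+O(|x|^{3N+1})$. Consequently, the maximal order of a stable ADI method of type $(m_1,\dots,m_d)$ is exactly $3N$.
\end{theorem}
\begin{proof}
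Lemma \ref{lem:size} gives $a_ka_{k+1}\ge100\,a_{k-1}a_{k+2}$. If $x\ne0$, all $a_k$ are positive and Lemma \ref{lem:LS} applies to $\sum a_kS^k$. If $x=0$, then $a_0=0$, the other coefficients are positive, and the lemma applies after division by $S$. The point $\zeta=-1$ is not a zero because $a_L>0$, and $\Real S<0$ is equivalent to $|\zeta|<1$. This proves the first two assertions. Proposition \ref{prop:order} with $h=-w$ gives $P(e^{-w})=O(|x|^{3N+1})$. Since the zero at $1$ is simple for $x=0$, the third assertion follows. Taking $w=|x|$ and using Theorem \ref{thm:barrier}, we obtain the last one.
\end{proof}

\section{Convection-Diffusion Equation with Variable Coefficients}
We now turn to the equation
\begin{equation}\label{eq:pde}
  \partial_tu+\mathcal Au=f,\qquad
  \mathcal Au=-\operatorname{div}\big(\mathbf a(y)\nabla u\big)+\mathbf b(y)\cdot\nabla u+\big(\mathbf c(y)+d\lambda\big)u,
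\end{equation}
for $y\in(\mathbb R/2\pi\mathbb Z)^d$ and $0\le t\le T$. The coefficients are real and smooth. The matrix $\mathbf a$ is symmetric with eigenvalues in $[2/\kappa,\kappa/2]$, where $\kappa\ge2$. The constant $\lambda\ge1$ will be taken large. Any value of $\lambda$ can be arranged before discretization by multiplying $u$ and $f$ by an exponential in $t$.

\subsection{ADI Scheme}
Let $\Pi$ be the $L^2$ projection onto the space $V_J$ spanned by the modes $e^{\mathrm i\xi\cdot y}$ with $\max_i|\xi_i|\le J$. We apply \eqref{eq:scheme} in $V_J$ with
\[
  A=\Pi\mathcal A,\qquad A_i=\lambda-\partial_i^2,\qquad f^n=\Pi f(n\tau).
\]
The operators $X_i$ commute with each other but not with $W$. In the products $q_kW$ and $QW$, the operator $W$ acts first. Put
\[
  \eps=(K\tau/2)^{1/2},\qquad \langle\xi\rangle=\big(d\lambda+\xi_1^2+\dots+\xi_d^2\big)^{1/2}.
\]
We identify functions of $\xi\in\mathbb R^d$ with Fourier multipliers, so that $X_i=\eps^2(\lambda+\xi_i^2)$ and $U=\eps^2\langle\xi\rangle^2$. The $L^2$ inner product and norm are denoted by $(\cdot,\cdot)$ and $\|\cdot\|$.

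\subsection{Stability and Convergence}
In the next two lemmas, implied constants may depend on the scheme (including $K$ and $\Lambda$) and on bounds for $\mathbf a,\mathbf b,\mathbf c$ and their derivatives. They are independent of $\tau$, $J$, $\lambda$ and the parameter $\omega>0$ in
\[
  \mu(\xi)=\min(1,\omega)+U^{-1/2}.
\]
Observe that $\eps\mu=\eps\min(1,\omega)+\langle\xi\rangle^{-1}$.

\begin{lemma}\label{lem:comm}
For sufficiently large $\lambda$ and all $v\in V_J$,
\begin{equation}\label{eq:coercive}
  \kappa^{-1}(Uv,v)\le\Real(Wv,v)\le\kappa(Uv,v).
\end{equation}
If $g:\mathbb R^d\to[0,1]$ is smooth and $|\nabla_\xi g|\lesssim\eps\mu$, then
\begin{equation}\label{eq:comm}
  \big|(g^2Wv,v)-\Real(Wgv,gv)\big|\lesssim(\eps\mu Uv,v).
\end{equation}
\end{lemma}
\begin{proof}
We have $\Real(Av,v)=(\mathbf a\nabla v,\nabla v)+d\lambda\|v\|^2+\big((\mathbf c-\frac12\operatorname{div}\mathbf b)v,v\big)$. The sum of the first two terms lies between $2/\kappa$ and $\kappa/2$ times $\|\langle\xi\rangle v\|^2$. The last term is $O(\lambda^{-1})\|\langle\xi\rangle v\|^2$. This gives \eqref{eq:coercive}.

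The expression estimated in \eqref{eq:comm} is $(Yv,v)$, where
\[
  Y=g(gW-Wg)+\tfrac12g(W-W^*)g.
\]
Write $\delta=1+\|\xi-\xi'\|_2$. The coefficients are smooth and the principal part of $\mathcal A$ is symmetric. So for every $n$, the matrix entries in the Fourier basis satisfy
\[
  |W_{\xi\xi'}|\le C_nU(\xi)\delta^{-n},\qquad
  |(W-W^*)_{\xi\xi'}|\le C_n\langle\xi\rangle^{-1}U(\xi)\delta^{-n}.
\]
On the segment from $\xi$ to $\xi'$, the function $\langle\cdot\rangle$ changes by a factor at most $\delta$. Hence $|g(\xi)-g(\xi')|\lesssim\eps\mu(\xi)\delta^2$, and $\phi=\eps\mu U$ satisfies $\phi(\xi)\le\delta^2\phi(\xi')$. It follows that
\[
  |Y_{\xi\xi'}|\lesssim\phi(\xi)^{1/2}\phi(\xi')^{1/2}\delta^{-d-1},
\]
and Schur's test yields \eqref{eq:comm}.
\end{proof}

The main step is a lower bound for $P$ on the unit circle. There $S$ is imaginary, so the even and the odd terms of $\sum a_kS^k$ can be tested separately. At each spatial frequency, at least one of the two groups is dominated by a single term.

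\begin{lemma}\label{lem:resolvent}
There are $\lambda_0\ge1$ and $\tau_0\in(0,1]$ such that for $\lambda\ge\lambda_0$, $\tau\le\tau_0$ and all $J$,
\begin{equation}\label{eq:resolvent}
  (\tau+|\zeta-1|)\,\|v\|\lesssim\|P(\zeta)v\|,\qquad|\zeta|=1,\quad v\in V_J.
\end{equation}
\end{lemma}
\begin{proof}
By continuity we may assume $\zeta\ne\pm1$. Then $S=\iota\omega$ with $\iota=\pm\mathrm i$ and $\omega>0$.

\emph{Step 1: cutoffs.} Put $\Gamma=5C_0^2$, $t_k=\hat a_k\omega^k$, and $\rho_k=t_{k+2}/t_k$ for $0\le k\le L-2$. By \eqref{eq:ratio} and the choice of $\Lambda$,
\begin{equation}\label{eq:rho}
  \rho_{k-1}\ge4\Gamma^2\rho_k.
\end{equation}
Fix a smooth $\chi:(0,\infty)\to[0,1]$ equal to $0$ on $(0,\Gamma]$ and to $1$ on $[2\Gamma,\infty)$. For $0\le j\le L$ let
\[
  \gamma_j=\chi(\rho_{j-2})\,\chi(1/\rho_j),
\]
where a factor is omitted if its index is outside $0,\dots,L-2$. Where $\gamma_j\ne0$, we have $t_{j\pm2l}\le\Gamma^{-l}t_j$, and hence
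\begin{equation}\label{eq:dominant}
  \sum_{k\ne j,\ k-j\text{ even}}t_k\le\frac{2t_j}{\Gamma-1}\le\frac{t_j}{2C_0^2}.
\end{equation}

\emph{Step 2: a lower bound.} We claim that
\begin{equation}\label{eq:cover}
  \sum_j\gamma_j^2t_j\gtrsim\min(1,\mu)\max_kt_k.
\end{equation}
Let $t_j$ be the largest term at a given $\xi$. If $\gamma_j=1$, there is nothing to prove. Otherwise $(2\Gamma)^{-1}<\rho_k<2\Gamma$ for $k=j$ or $k=j-2$. Then $t_k\asymp t_{k+2}\asymp t_j$, and $\gamma_{k+1}=1$ by \eqref{eq:rho}. The definition of $\hat a_k$ gives $\hat a_k\lesssim\hat a_{k+1}$ and $\hat a_{k+2}\lesssim(1+U)\hat a_{k+1}$. Thus
\[
  t_{k+1}\gtrsim\omega t_k,\qquad t_{k+1}^2\gtrsim(1+U)^{-1}t_kt_{k+2},
\]
which proves \eqref{eq:cover}.

Let $Z=\sum_{k=0}^L|q_k|\omega^k$. By \eqref{eq:qsize} and \eqref{eq:top}, $1\lesssim|q_k|\lesssim G_k$ for $0\le k\le L$, so $Z\gtrsim(1+\omega)^L$. Also $q_0=1$, $t_0=U$, and $t_k\gtrsim(1+U)|q_k|\omega^k$ for $k\ge1$. In particular $t_1\gtrsim\omega q_0$. Therefore $\max_kt_k\gtrsim(U+\min(1,\omega))Z$, and \eqref{eq:cover} gives
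\begin{equation}\label{eq:psi}
  Z^{-1}\sum_j\gamma_j^2t_j\gtrsim\psi:=\min(1,\mu)\big(U+\min(1,\omega)\big).
\end{equation}
We shall use two properties of $\psi$:
\begin{equation}\label{eq:psi2}
  \eps\mu U\le(\eps+\lambda^{-1/2})\,\psi,\qquad \psi\gtrsim\tau+\min(1,\omega).
\end{equation}
The first follows from $\eps\max(1,\mu)\le\eps+\lambda^{-1/2}$. For the second, if $U\le1$ then $\mu\ge1$ and $U\ge\eps^2\ge\tau/2$, while if $U\ge1$ then $\psi\ge U^{1/2}\ge1$.

\emph{Step 3: derivatives.} We show that the functions
\[
  g_{kj}=\gamma_j\big(|q_k|\omega^k/Z\big)^{1/2}
\]
satisfy the hypothesis of Lemma \ref{lem:comm}. Let $\mathcal D_i=X_i^{1/2}\partial/\partial X_i$. Since $|\partial g/\partial\xi_i|\le2\eps|\mathcal D_ig|$, it suffices to prove $|\mathcal D_ig_{kj}|\lesssim\mu$. For $1\le l\le M$ we have $0\le\partial E_l/\partial X_i\lesssim\min(E_{l-1},E_l/X_i)$, and likewise for $F_l$. Hence
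\begin{equation}\label{eq:DE}
  0\le\mathcal D_iE_l\lesssim(E_{l-1}E_l)^{1/2},\qquad0\le\mathcal D_iF_l\lesssim(F_{l-1}F_l)^{1/2}.
\end{equation}

The coefficients $q_0$ and $q_1$ are constant. For $2\le k<L$, \eqref{eq:DE} gives $\big|\mathcal D_i|q_k|^{1/2}\big|\lesssim q_{k-2}^{1/2}$. This also holds for $k=L$, because $|\mathcal D_iq_L|\lesssim|q_L|\asymp q_{L-2}$. As $q_{k-2}\lesssim|q_k|$, we have $q_{k-2}\omega^k\lesssim\min(1,\omega^2)Z$. So the vector with components $(|q_k|\omega^k)^{1/2}$, whose length is $Z^{1/2}$, has $\mathcal D_i$-derivative $O(\min(1,\omega)Z^{1/2})$. The corresponding unit vector has derivative $O(\min(1,\omega))$.

It remains to treat $\gamma_j$, that is, to prove $|\mathcal D_i\log\rho_k|\lesssim\mu$ where $\rho_k\asymp1$. Clearly $|\mathcal D_i\log\alpha_l|\le U^{-1/2}$ for every $l$. The quotient $G_{k+2}/G_k$ is either $1$ or $E_{l+1}/E_l$ with $l=\nu(k)$. By \eqref{eq:DE} and $z_l\ge z_{l+1}$,
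\[
  \big|\mathcal D_i\log(G_{k+2}/G_k)\big|\lesssim(G_k/G_{k+2})^{1/2}\lesssim1.
\]
This suffices if $U\le1$, since then $\mu\ge1$. If $U\ge1$, then $\alpha_{k+2}\asymp\alpha_k$, and $\rho_k\asymp1$ gives $G_k/G_{k+2}\asymp\omega^2$. The bound is then $O(\min(1,\omega))$, as required.

\emph{Step 4: the estimate.} Fix $v$. By \eqref{eq:coercive}, there are numbers $\vartheta_{kj}\in[\kappa^{-1},\kappa]$ with $\Real(Wg_{kj}v,g_{kj}v)=\vartheta_{kj}(Ug_{kj}^2v,v)$. From \eqref{eq:comm} we obtain
\[
  \big(\gamma_j^2Z^{-1}\omega^ka_kv,v\big)
  =\big(\gamma_j^2Z^{-1}\omega^k(q_k\vartheta_{kj}U+b_k)v,v\big)+O\big((\eps\mu Uv,v)\big).
\]
The first term on the right is real. By \eqref{eq:size}, it lies between $C_0^{-1}$ and $C_0$ times $(\gamma_j^2Z^{-1}t_kv,v)$. Multiply by $\iota^{k-j}$, sum over $k$ and $j$, and take real parts. The main terms with $k-j$ odd drop out. Using \eqref{eq:dominant}, \eqref{eq:psi} and \eqref{eq:psi2}, we find
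\begin{align*}
  \Real\sum_j\iota^{-j}\Big(\gamma_j^2Z^{-1}\sum_kS^ka_kv,\,v\Big)
  &\ge\frac1{2C_0}\sum_j(\gamma_j^2Z^{-1}t_jv,v)-C(\eps+\lambda^{-1/2})(\psi v,v)\\
  &\gtrsim\big(\tau+\min(1,\omega)\big)\|v\|^2,
\end{align*}
provided that $\tau$ is small and $\lambda$ is large. The left side is at most $C(1+\omega)^{-L}\|\sum_kS^ka_kv\|\,\|v\|$. Since $|\zeta+1|\asymp(1+\omega)^{-1}$ and $|\zeta-1|\asymp\min(1,\omega)$, \eqref{eq:resolvent} follows from \eqref{eq:P}.
\end{proof}

We now fix a sufficiently large $\lambda$, and allow constants to depend on $\lambda$ and $T$.

\begin{theorem}\label{thm:stab}
There are $\tau_0>0$ and $C$, independent of $J$, with the following property. If $\tau\le\tau_0$ and $u^n\in V_J$ satisfies $P(\mathcal T)u^n=\tau g^n$ for $n\ge0$, then
\[
  \|u^n\|\le C\max_{0\le l<L}\|u^l\|_{H^{2M}}+C\Big(\tau\sum_{k=0}^{n-L}\|g^k\|^2\Big)^{1/2},\qquad n\tau\le T.
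\]
\end{theorem}
\begin{proof}
Lemma \ref{lem:resolvent} holds uniformly for the operators $\vartheta\mathcal A+(1-\vartheta)(d\lambda-\Delta)$, $0\le\vartheta\le1$. Along this family, $\det P(\zeta)$ has a fixed nonzero leading coefficient and no zeros on the unit circle. For $\vartheta=0$ we have $W=U$, and all its zeros lie in $|\zeta|<1$ by Theorem \ref{thm:sharp}. The same is therefore true for $\vartheta=1$.

Suppose first that $u^0=\dots=u^{L-1}=0$. Replace $g^k$ by zero for $k>n-L$, which does not change $u^n$. The resulting solution decays exponentially, and $P(\zeta)\sum u^k\zeta^{-k}=\tau\sum g^k\zeta^{-k}$ on the unit circle. Parseval's identity and \eqref{eq:resolvent} give
\[
  \sum_k\|u^k\|^2\le C\sum_k\|g^k\|^2,\qquad\sum_k\|u^k-u^{k-1}\|^2\le C\tau^2\sum_k\|g^k\|^2.
\]
Consequently
\[
  \|u^n\|^2\le\sum_k\|u^k-u^{k-1}\|\big(\|u^k\|+\|u^{k-1}\|\big)\le C\tau\sum_k\|g^k\|^2.
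\]

For general starting values, let $P_0$ be the scalar polynomial obtained from $P$ by setting $X=0$ and $W=0$. Let $\tilde u^k$ solve $P_0(\mathcal T)\tilde u^k=0$ with the given starting values. By Theorem \ref{thm:sharp} at $x=0$,
\[
  \|\tilde u^k\|_{H^{2M}}\le C\max_{l<L}\|u^l\|_{H^{2M}}.
\]
Every monomial of $P-P_0$ contains between $1$ and $M$ of the operators $X_i,W$, and $\Pi$ is a contraction in each Sobolev space. Hence $\|P(\mathcal T)\tilde u^k\|\le C\tau\max_{l<L}\|u^l\|_{H^{2M}}$. Applying the previous estimate to $u^k-\tilde u^k$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $u$ be a smooth solution of \eqref{eq:pde} on $[0,T]$, and let $u^n$ solve \eqref{eq:scheme} with $\|u^l-\Pi u(l\tau)\|_{H^{2M}}=O(\tau^{3N})$ for $0\le l<L$, uniformly in $J$. Then for every $\ell>0$,
\[
  \|u(n\tau)-u^n\|\le C\big(\tau^{3N}+J^{-\ell}\big),\qquad n\tau\le T,\quad\tau\le\tau_0,\quad J\ge1,
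\]
where $C$ is independent of $\tau$, $J$ and $n$.
\end{theorem}
\begin{proof}
By \eqref{eq:pde}, $A\Pi u=\Pi f-\Pi\partial_tu-\Pi\mathcal A(I-\Pi)u$. The residual of $\Pi u$ in \eqref{eq:scheme} is therefore
\[
  \Big(B(\mathcal T)-\tfrac K2Q(\mathcal T)\,\tau\partial_t\Big)\Pi u-\tfrac{K\tau}2Q(\mathcal T)\,\Pi\mathcal A(I-\Pi)u.
\]
The second term is $O(\tau J^{-\ell})$ in $L^2$. The operator in the first term is a polynomial in $X$. A monomial of degree $j$ in $X$ contributes a factor $\tau^j$ on smooth functions. By Proposition \ref{prop:order} and Taylor's formula in $t$, its coefficient contributes a factor $\tau^{\max(3N+1-j,0)}$. So the first term is $O(\tau^{3N+1})$. Now apply Theorem \ref{thm:stab} to $\Pi u(n\tau)-u^n$, and use $\|u-\Pi u\|\le CJ^{-\ell}$.
\end{proof}

\section{Examples}
\begin{example}
Let $\nabla_tu^n=u^n-u^{n-1}$ and $\beta_s=(\sum_{j=1}^s1/j)^{-1}$. For the periodic heat equation in two dimensions, with $A_i=-\partial_i^2$, the BDF-ADI scheme of order $s$ in \cite{BC1,BC2} reads
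\[
  \sum_{j=1}^s\frac1j\nabla_t^ju^n+\tau(A_1+A_2)u^n+\beta_s\tau^2A_1A_2\nabla_t^{s-1}u^n=0.
\]
The coefficient of $u^n$ is $\beta_s^{-1}(I+\beta_s\tau A_1)(I+\beta_s\tau A_2)$, so the scheme has type $(1,1)$. By Theorem \ref{thm:barrier} and Remark \ref{rem:necessary}, \emph{it is not quasi-unconditionally stable for $s=4,5,6$}. No change of coefficients or addition of steps can make it so while keeping the order and the two solves. The unstable frequencies depend on $\tau$ but not on the mesh. Hence a spectral filter that tends to $1$ at each fixed frequency under mesh refinement does not remove the growth.

The same conclusion holds for the pressure-free momentum system of \cite[Sec.~2]{BC2}, linearized at rest. Take unit viscosity, the mode $(1,-1)^{\mathrm T}e^{\mathrm i\xi(y_1+y_2)}$, and $x=\tau\xi^2$. The scheme of that paper reduces to
\[
  \sum_{j=1}^s\frac1j\nabla_t^ju^n+x\Big(2+\frac13\nabla_t^s\Big)u^n+\frac43\beta_sx^2\nabla_t^{s-1}u^n=0.
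\]
Divide its characteristic polynomial by $x^2$, and put $\zeta=1+h$ and $\sigma=1/x$. In the notation of Lemma \ref{lem:puiseux} we get $r=s-1$ and $k=1$. Stability for all $x>0$ again forces $s\le3$.
\end{example}

\begin{example}
One additional solve is enough to reach order six in two dimensions. For type $(2,1)$ we have $N=2$ and $L=9$, and \eqref{eq:coef} becomes
\[
  q_k=\begin{cases}c_k,&k=0,1,\\c_k(1+X_1),&2\le k\le8,\end{cases}\qquad
  r_k=\begin{cases}0,&0\le k\le3,\\c_kX_1^2X_2,&4\le k\le8.\end{cases}
\]
In general, the least number of solves per step of a stable two dimensional method of order $p$ is $\lceil p/3\rceil+1$. Table \ref{tab:orders} compares the maximal order with the classical upper bounds for narrower classes of methods, which follow by restriction to one direction.
\end{example}

\begin{table}[ht]
\centering
\caption{Maximal order of stable ADI methods and the classical upper bounds.}\label{tab:orders}
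\vspace{5pt}
\begin{tabular}{lccccc}
\toprule
Type & $(1,\dots,1)$ & $(2,1)$ & $(3,1)$ & $(2,\dots,2)$ & $(m,\dots,m)$\\
\midrule
Bound for stable one-step methods \cite{NW} & 2 & 2 & 2 & 3 & $m+1$\\
Bound for A-stable methods \cite{WHN} & 2 & 2 & 2 & 4 & $2m$\\
Maximal order $3N$ & 3 & 6 & 9 & 9 & $6m-3$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}
Directional splitting creates an order barrier for the heat equation, although unsplit multistep methods have none. Its exact value is $3\min_{i\ne j}(m_i+m_j-1)$. This rules out quasi-unconditional stability for the BDF-ADI schemes of orders above three. The optimal order is attained in every dimension, and it persists for smooth periodic convection-diffusion problems with variable coefficients.

The parameters $K$ and $\Lambda$ were chosen to keep the proofs simple. We expect the resulting error constants to be very large, and we have not tested the schemes numerically. Finding coefficients suitable for computation, and treating nonperiodic boundary conditions and nonlinear systems, remain open.

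\end{document}
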